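\documentclass{amsart}

\usepackage[letterpaper,hmargin=1.4in,vmargin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\K}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ds}{{\downarrow}}
\newcommand{\us}{{\uparrow}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hu}{h^{\uparrow}}
\newcommand{\hd}{h^{\downarrow}}
\newcommand{\sgl}[1]{\mathrm{gl.dim}_{\mathrm{sprd}}\!\left(#1\right)}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pdim}{p.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cocov}{cocov}
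\DeclareMathOperator{\Adm}{Adm}
\newcommand{\Lan}{\mathsf{Lan}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The spread-global dimension of grids]{The spread-global dimension of grids\\ and its sharp stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spread-global dimension of a poset measures the length of resolutions of its representations by indicator representations of convex, connected subsets.
Blanchette, Desrochers, Hanson, and Scoccola proved that it stabilizes on the products $[k]\times\cq$ of a growing chain with a fixed finite poset, and Aoki computed it for two-dimensional grids.
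We compute it for all finite grids.
If a grid of dimension at least two has rank $N$ and has $W_s$ elements of rank $s$, then its spread-global dimension is $W_{r-1}+W_{r+1}-2$, where $r=\lfloor N/2\rfloor$.
The proof rests on a sharp Sperner-type inequality for products of chains.
For every finite connected poset $\cq$, we also show that the stable value on $[k]\times\cq$ is $2|\cq|-2$, we find the least $k$ at which it is attained, and we show that the value is the same when $[k]$ is replaced by any infinite total order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and problem statement}
We work over an arbitrary field $\K$, and we write $[k]$ for the chain $\{0<\dots<k-1\}$.

\smallskip\noindent\textbf{Spread-resolutions.}
Persistence theory studies representations of posets, and above all of \emph{grids}, that is, finite products of total orders.
Since these representations usually cannot be classified, one studies them by resolving them with simpler ones.
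A natural choice of simpler objects is given by the \emph{spread representations}, also called interval modules, which are the indicator representations of convex and connected subsets \cite{BBH24,AENY23}.
The supremum of the lengths of the shortest such resolutions is the \emph{spread-global dimension} $\sgl{\cp}$ of the poset $\cp$.
It is finite when $\cp$ is finite \cite{AENY23}, it is monotone under inclusions of finite full subposets \cite{AET25}, and it is infinite for $\R^2$ \cite{BBH25}.

\smallskip\noindent\textbf{Stabilization.}
Asashiba, Escolar, Nakashima, and Yoshiwaki conjectured that $\sgl{[k]\times[m]}$ does not depend on $k$ once $k\geq m+2$ \cite[Conj.~4.12]{AENY23}.
Blanchette, Desrochers, Hanson, and Scoccola \cite[Thm.~C]{BDHS25} proved that
\[
  n_\cq \coloneqq \sup_{k\geq 1}\ \sgl{[k]\times\cq}
\]
is finite for every finite poset $\cq$, and that, if $\cq$ is a grid, the supremum is attained at $k=1+4|\cq|$.
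Their method does not give the value of $n_\cq$.
They also asked whether finite spread-resolutions exist, with bounded length, over $\ct\times\cq$ for $\ct$ an infinite total order and $\cq$ any finite poset \cite[Question~1]{BDHS25}.

\smallskip\noindent\textbf{Exact values.}
Aoki \cite{Aok26} recently expressed the spread-global dimension of a finite connected poset as a maximum over certain pairs of spreads, which he calls saturated.
He evaluated this maximum for two-dimensional grids, obtaining
\begin{equation}\label{eq:aoki}
  \sgl{[k]\times[m]}=\min\{2m-2,\ k+m-4\}\qquad (k\geq m\geq 2),
\end{equation}
which proves the conjecture above \cite[Thm.~7.1]{Aok26}.
For grids of higher dimension, the maximum is a problem in extremal set theory which, to our knowledge, has not been solved, even for the Boolean lattices $[2]^n$.

\subsection{Contributions}
Let $\cg=[k_1]\times\dots\times[k_n]$, with every $k_i\geq2$.
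The \emph{rank} of $\cg$ is $N=\sum_i(k_i-1)$, and the number $W_s$ of elements of $\cg$ with coordinate sum $s$ is given by
\[
  \sum_s W_s\,q^s=\prod_{i=1}^n\left(1+q+\dots+q^{k_i-1}\right).
\]
Chains have spread-global dimension zero.
Our first main result covers all other finite grids.

\begin{theoremx}\label{thm:grid}
Let $\cg$ be a finite grid as above, with $n\geq 2$, and let $r=\lfloor N/2\rfloor$. Then
\[
  \sgl{\cg}=W_{r-1}+W_{r+1}-2.
\]
\end{theoremx}

For $n=2$ this is \eqref{eq:aoki}.
Two other special cases, for $k,n\geq2$, are
\[
  \sgl{[k]^3}=\left\lceil \frac{3k^2}{2}\right\rceil-4,
  \qquad
  \sgl{[2]^n}=\binom{n}{\lfloor n/2\rfloor-1}+\binom{n}{\lfloor n/2\rfloor+1}-2 .
\]

The upper bound in Theorem~\ref{thm:grid} comes from the following inequality.
The \emph{covers} of a subset $M$ are the minimal elements of $\us M\setminus M$, and its \emph{cocovers} are the maximal elements of $\ds M\setminus M$.

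\begin{theoremx}\label{thm:sperner}
Let $\cg$ be a finite grid of rank $N\geq2$, and let $r=\lfloor N/2\rfloor$.
Every convex subset $M\subseteq\cg$ satisfies
\[
  |\cocov M|+|\cov M|\;\leq\; W_{r-1}+W_{r+1},
\]
and equality holds when $M$ is the set of elements with coordinate sum $r$.
\end{theoremx}

Our second main result gives the stable value and the exact point of stabilization for an arbitrary finite poset $\cq$.
For $x\in\cq$, let $\hu(x)$ (resp.~$\hd(x)$) be the largest number of elements in a chain whose least (resp.~greatest) element is $x$.
Let $\cq^{(k)}$ be the graph with vertex set $\cq$ that has an edge between $x$ and $y$ whenever
\[
  x<y\quad\text{and}\quad \hu(x)+\hd(y)\leq k .
\]
If $\cq$ is connected, let $k_\cq$ be the least $k\geq1$ such that $\cq^{(k)}$ is connected.

\begin{theoremx}\label{thm:stab}
Let $\cq$ be a finite connected poset. For every $k\geq1$, we have
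\[
  \sgl{[k]\times\cq}\leq 2|\cq|-2,
\]
with equality if and only if $k\geq k_\cq$. In particular, $n_\cq=2|\cq|-2$.
\end{theoremx}

Connectedness is no restriction, since the spread-global dimension of a disjoint union is the maximum over its components.
Thus $n_\cq=2c-2$ for every finite non-empty poset $\cq$, where $c$ is the size of a largest component.
The threshold $k_\cq$ is controlled by the height of $\cq$, rather than by its size.

\begin{corollaryx}\label{cor:height}
Let $\cq$ be a finite connected poset whose longest chains have $h\geq2$ elements.
Then $h+2\leq k_\cq\leq 2h$, and both bounds are attained for every $h$.
If all maximal chains of $\cq$ have $h$ elements, then $k_\cq=h+2$.
In particular, $k_\cg=N+3$ for a grid $\cg$ of rank $N\geq1$.
\end{corollaryx}

For example, for $\cg=[10]\times[10]$ the dimension stabilizes at the value $198$ exactly when $k=21$, while \cite{BDHS25} gives stabilization by $k=401$.
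Finally, we answer \cite[Question~1]{BDHS25}.

\begin{corollaryx}\label{cor:infinite}
Let $\ct$ be an infinite total order and let $\cq$ be a finite non-empty poset.
Every finitely presented representation of $\ct\times\cq$ has a finite spread-resolution, and $\sgl{\ct\times\cq}=n_\cq$.
In particular, $\sgl{\R\times\cq}=2|\cq|-2$ when $\cq$ is connected.
\end{corollaryx}

\subsection{Open questions}
Our proof of Theorem~\ref{thm:sperner} uses the coordinates of the grid, but the statement makes sense in any graded poset.

\begin{question}
Do Theorems~\ref{thm:grid} and~\ref{thm:sperner} extend to the lattice of partitions contained in a rectangle, apart from small cases?
\end{question}

A single rank is not the only extremal set in Theorem~\ref{thm:sperner}; another example is the subset $\{(1,0,0),(0,1,1)\}$ of $[2]^3$.

\begin{question}
Which convex subsets of a grid attain equality in Theorem~\ref{thm:sperner}?
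\end{question}

\subsection{Overview of the approach and structure of the paper}
Section~\ref{sec:background} fixes notation and recalls how the spread-global dimension is read off from the endomorphism algebra $\Gamma$ of the sum of all spread representations.

In Section~\ref{sec:koszul}, we resolve each simple $\Gamma$-module by a single Koszul complex, and we deduce upper and lower bounds for its projective dimension.

In Section~\ref{sec:sperner}, we prove Theorem~\ref{thm:sperner}, which is the main difficulty.
The covers and the cocovers of a convex set are disjoint antichains, so a symmetric chain decomposition bounds their total number by $W_r+W_{r+1}$.
To reach $W_{r-1}+W_{r+1}$, we use a perfect matching between the two middle ranks to build a weighted double count.
This count has error terms on the boundary of the grid.
We cancel them by joining opposite faces with sequences of parallel matching edges, which we call ladders.

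In Section~\ref{sec:main}, we prove Theorems~\ref{thm:grid} and~\ref{thm:stab} and their consequences.
The matching and the ladders are constructed in Appendix~\ref{sec:appendix}.

\subsection{Related work and other remarks}
The closest earlier work is \cite{Aok26}.

\begin{rem}
Aoki determines all $\Ext$ groups between simple $\Gamma$-modules \cite[Sec.~6]{Aok26}, using a Reedy structure on $\Gamma$ and resolutions of its standard modules.
The numerical statements of Section~\ref{sec:koszul} are versions of his result, and we do not claim them as new.
We prove them directly because the argument is short and makes this paper independent of \cite{Aok26}.
Complexes of Koszul type appear in this setting in \cite{BBH25,Asa25}, and the first term of our complex is built from the spread-irreducible morphisms of \cite[Prop.~6.8]{BBH25}; compare the radical approximations of \cite[Sec.~4]{BDHS25}.
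\end{rem}

\begin{rem}
The matching in Section~\ref{sec:sperner} comes from the symmetric chain decomposition of de Bruijn, Tengbergen, and Kruyswijk \cite{BTK51}, in the bracketing form of Greene and Kleitman \cite{GK76}.
For Boolean lattices, the count in Lemma~\ref{lem:count} is a variant of the double counting used by Moon and Moser \cite{MM62} and de Caen \cite{dC83} for Tur\'an's problem.
The passage from finite to infinite total orders in Corollary~\ref{cor:infinite} adapts the adjunction argument of \cite[Sec.~3]{BDHS25} and \cite[Thm.~4.10]{AT25}.
\end{rem}

\section{Background}\label{sec:background}

\subsection{Posets and spreads}
Let $\cp$ be a poset.
We write $\us S$ and $\ds S$ for the upset and the downset generated by $S\subseteq\cp$, and we set
\[
  \cov S=\min(\us S\setminus S),\qquad \cocov S=\max(\ds S\setminus S).
\]
The set $S$ is \emph{convex} if $S=\us S\cap\ds S$.
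In that case, $\us S\setminus S$ is an upset disjoint from $\ds S$, and $\ds S\setminus S$ is a downset disjoint from $\us S$.
Connectedness and components of $S$ refer to its comparability graph.
A \emph{spread} is a non-empty, convex, connected subset.
We say that $y$ is an \emph{upper neighbor} of $x$, and that $x$ is a \emph{lower neighbor} of $y$, if $x<y$ and no element lies strictly between them.

\subsection{Spread representations}
A \emph{representation} of $\cp$ is a functor from $\cp$ to $\K$-vector spaces, and $\rep\cp$ is the category of finitely presented representations.
For $V$ convex, $\K_V$ is the representation with value $\K$ on $V$, value $0$ elsewhere, and identity maps inside $V$.
It is the direct sum of the $\K_C$ over the components $C$ of $V$.

For a spread $T$ and a convex set $V$ in a finite poset, let $\Adm(T,V)$ be the set of spreads $Z\subseteq T\cap V$ that are downsets of $T$ and upsets of $V$.
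Each such $Z$ is a component of $T\cap V$, and defines a morphism $\one_Z:\K_T\to\K_V$ that is the identity on $Z$ and zero elsewhere.

\begin{lem}[{\cite[Prop.~5.5]{BBH24}}]\label{lem:hom}
The morphisms $\one_Z$, for $Z\in\Adm(T,V)$, form a basis of $\Hom(\K_T,\K_V)$. In particular, $\End(\K_T)=\K$.\qed
\end{lem}

\subsection{Spread-resolutions and projectivization}
An object of $\rep\cp$ is \emph{spread-decomposable} if it is a finite direct sum of representations $\K_S$ with $S$ a spread.
A \emph{spread-approximation} of $M$ is a morphism $C\to M$, with $C$ spread-decomposable, through which all morphisms from spread-decomposable objects to $M$ factor.
A \emph{spread-resolution} is obtained by approximating $M$, then the kernel of that approximation, and so on.
The least length of a spread-resolution is the \emph{spread-dimension} of $M$, and $\sgl{\cp}$ is its supremum over $M\in\rep\cp$.

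Suppose that $\cp$ is finite.
Let $G=\bigoplus_S\K_S$, with $S$ ranging over the spreads, and put $\Gamma=\End(G)$ and $H=\Hom(G,-)$.
The functor $H$ identifies spread-decomposable representations with projective right $\Gamma$-modules, and spread-resolutions of $M$ with projective resolutions of $HM$ \cite[Ch.~II, Sec.~2]{ARS95}.
We denote the simple top of $H\K_S$ by $L_S$.
Every indecomposable projective or injective representation is a spread representation, so the usual formula for a generator-cogenerator gives
\begin{equation}\label{eq:auslander}
  \sgl{\cp}=\max\{\gldim\Gamma-2,\ 0\};
\end{equation}
see \cite[Props.~3.15 and~4.5]{AENY23}.
Recall that $\gldim\Gamma=\max_S\pdim L_S$, and that $\pdim L_S$ is the largest $d$ such that $\Ext^d_\Gamma(L_S,L_C)\neq0$ for some spread $C$.

\subsection{Finite grids}\label{sec:grids}
We write a finite grid as $\cg=\prod_{i=1}^n\{0,\dots,m_i\}$, with $m_i\geq1$, so that $N=\sum_i m_i$.
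The standard basis vectors are $e_1,\dots,e_n$.
The \emph{level} $\cg_s$ is the set of $x\in\cg$ with $\sum_i x_i=s$, and $W_s=|\cg_s|$; this is zero unless $0\leq s\leq N$.
By \emph{duality} we mean the order-reversing involution $x\mapsto(m_i-x_i)_i$, which shows that $W_s=W_{N-s}$.

For $X\subseteq\cg_s$, let $\Delta X$ and $\nabla X$ be the sets of lower and upper neighbors of elements of $X$, and define
\[
  \delta^-(X)=|X|-|\Delta X|,\qquad \delta^+(X)=|X|-|\nabla X|.
\]
A \emph{symmetric chain} is a chain with one element in each of the levels $s,s+1,\dots,N-s$, for some $s$.
Every finite grid can be partitioned into symmetric chains \cite{BTK51}; we recall a construction in Appendix~\ref{sec:appendix}.
Hence the sequence $W_s$ is unimodal.
Moreover, the elements of $X\subseteq\cg_s$ that are not at the bottom of their chain inject into $\Delta X$, so
\begin{equation}\label{eq:def-bound}
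  \delta^-(X)\leq W_s-W_{s-1}\ \text{ if } s\leq N/2,
  \qquad
  \delta^-(X)\leq 0\ \text{ if } s>N/2 .
\end{equation}

\section{Bounding global dimension with Koszul complexes}\label{sec:koszul}

In this section, $\cp$ is a finite poset and $S\subseteq\cp$ is a spread.

\subsection{The Koszul complex of a spread}
For $B\subseteq\cov S$, define
\[
  V_B\coloneqq S\sqcup(\ds B\setminus\ds S)=(\ds S\cup\ds B)\setminus(\ds S\setminus S).
\]
The second expression shows that $V_B$ is convex, and that $V_{B'}$ is a downset of $V_B$ when $B'\subseteq B$.
In particular, $S=V_\emptyset$ is a downset of $V_B$.
Since covers are minimal in $\us S\setminus S$, we have $V_B\cap(\us S\setminus S)=B$.
It follows that
\begin{equation}\label{eq:VB}
  \min S\subseteq\min V_B,\qquad V_B\cap\cov S=B\subseteq\max V_B .
\end{equation}

Let $E=\min S\sqcup\cov S$.
We write a subset $F\subseteq E$ as $F=A\sqcup B$, with $A\subseteq\min S$ and $B\subseteq\cov S$, and we put
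\[
  S_F\coloneqq V_B\setminus A .
\]
This is an upset of $V_B$, so it is convex.
For $F'=A'\sqcup B'\subseteq F$, the composite of the projection and the inclusion
\[
  \K_{V_B\setminus A}\longrightarrow\K_{V_{B'}\setminus A}\longrightarrow\K_{V_{B'}\setminus A'}
\]
is a morphism $\phi_{F,F'}:\K_{S_F}\to\K_{S_{F'}}$, which is the identity on $S_F\cap S_{F'}$ and zero elsewhere.
We have $\phi_{F',F''}\,\phi_{F,F'}=\phi_{F,F''}$, since $S_F\cap S_{F''}\subseteq S_{F'}$.
After ordering $E$, the morphisms $\phi_{F,F\setminus\{z\}}$ with the usual alternating signs thus define a complex $K_\bullet$ of spread-decomposable representations, with
\[
  K_d=\bigoplus_{F\subseteq E,\ |F|=d}\K_{S_F}.
\]

We use the following observation several times.
Consider a complex of vector spaces whose basis is a family $\cf$ of subsets of $E$, and whose differential has entry $\pm1$ between sets that differ by one element, and no other non-zero entries.
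If there is $z\in E$ such that, for all $F$, we have $F\cup\{z\}\in\cf$ exactly when $F\setminus\{z\}\in\cf$, then the complex is the cone of an isomorphism, and so it is acyclic.
This applies, for instance, when $\cf$ consists of all subsets of a non-empty set.

\begin{prop}\label{prop:koszul}
The complex $HK_\bullet$ is a projective resolution of $L_S$.
In particular, $\pdim L_S\leq|\min S|+|\cov S|$.
\end{prop}

\begin{proof}
Let $T$ be a spread.
It suffices to show that $\Hom(\K_T,K_\bullet)$ is acyclic if $T\neq S$, and that its homology is one-dimensional and in degree $0$ if $T=S$.
We view it as a double complex, graded by $|A|$ and $|B|$.

Fix $B$.
By Lemma~\ref{lem:hom}, the space $\Hom(\K_T,\K_{V_B\setminus A})$ has as a basis the $\one_Z$ with $Z\in\Adm(T,V_B)$ and $Z\cap A=\emptyset$.
So the complex in the $A$-direction is a direct sum over $Z\in\Adm(T,V_B)$, and the summand for $Z$ has as a basis all subsets of $\min S\setminus Z$.
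This summand is acyclic unless $\min S\subseteq Z$.
As $Z$ is an upset of $V_B$, the latter condition means that $S\subseteq Z$, and in that case the summand is $\K$, placed at $A=\emptyset$.

At most one $Z\in\Adm(T,V_B)$ contains $S$, because these sets are disjoint.
We claim that one does if and only if
\begin{equation}\label{eq:condition}
  S\text{ is a downset of }T\quad\text{and}\quad B\subseteq T,
\end{equation}
and that it is then $T\cap V_B$.
If $Z\supseteq S$ exists, then $S$ is a downset of $Z$, hence of $T$, and $B\subseteq Z$ because $Z$ is an upset of $V_B$.
Conversely, assume \eqref{eq:condition} and let $Z=T\cap V_B$.
Since $T$ does not meet $\ds S\setminus S$, the set $Z=T\cap(\ds S\cup\ds B)$ is a downset of $T$.
Every element of $V_B$ lies below an element of the connected set $S\cup B\subseteq Z$.
This shows that $Z$ is connected and, by the convexity of $T$, that it is an upset of $V_B$.
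The claim follows.

The differential in the $B$-direction sends $\one_{T\cap V_B}$ to a signed sum of the $\one_{T\cap V_{B\setminus\{b\}}}$, for $b\in B$.
Therefore $\Hom(\K_T,K_\bullet)$ is acyclic if $S$ is not a downset of $T$, and otherwise it has the same homology as the complex whose basis is all subsets of $T\cap\cov S$.
If $T=S$, this complex is $\K$ in degree $0$.
If $S$ is a proper downset of $T$, then connectedness gives an element $t\in T\cap(\us S\setminus S)$.
Some cover of $S$ lies below $t$, and it belongs to $T$ by convexity.
So $T\cap\cov S\neq\emptyset$, and the complex is acyclic.
\end{proof}

\subsection{Upper and lower bounds}
We now apply $\Hom_\Gamma(-,L_C)$ to this resolution; compare \cite[Sec.~6]{Aok26}.

\begin{prop}\label{prop:ext}
Let $C$ be a spread, and let
\[
  A_0=(\min S\cap\ds C)\setminus C,\qquad B_0=C\cap\cov S,\qquad F_0=A_0\sqcup B_0 .
\]
Then $\Ext^d_\Gamma(L_S,L_C)\neq0$ if and only if $d=|F_0|$ and $F_0$ is the unique subset $F\subseteq E$ such that $C$ is a component of $S_F$.
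Moreover, every such subset $F$ contains $F_0$.
\end{prop}

\begin{proof}
Let $\cf$ be the family of those $F\subseteq E$ such that $C$ is a component of $S_F$.
The space $\Hom_\Gamma(H\K_{S_F},L_C)$ is $\K$ if $F\in\cf$, and is zero otherwise.
When $F'\subseteq F$ both lie in $\cf$, the morphism $\phi_{F,F'}$ is the identity on the summand $\K_C$.
Hence $\Hom_\Gamma(HK_\bullet,L_C)$ has basis $\cf$, and its differential has entry $\pm1$ between sets that differ by one element.

Let $F=A\sqcup B\in\cf$.
An element of $A_0\setminus A$ would lie in $S_F\setminus C$ and be comparable to an element of $C$, which is impossible.
Also, $B_0\subseteq V_B\cap\cov S=B$.
Thus $F_0\subseteq F$.

If $\cf=\{F_0\}$, the cohomology is $\K$ in degree $|F_0|$, and if $\cf$ is empty it is zero.
It remains to show that the complex is acyclic if some $F=A\sqcup B\in\cf$ contains an element $z\notin F_0$.
Let $D=\{z\}$ if $z\in A$, and let $D=\ds z\setminus\ds S$ if $z\in B$.
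We claim that no element of $D$ is comparable or equal to an element of $C$.
If $z\in A$, then $z\notin C$, so $z\notin\ds C$ because $z\notin A_0$; and $z\notin\us C$ because $z$ is minimal in $V_B\supseteq C$.
If $z\in B$, then $D$ is a connected subset of $S_F$ that contains $z\notin C$, so it lies in a component other than $C$.
This proves the claim.

For every $F'\subseteq E$, the sets $S_{F'\cup\{z\}}$ and $S_{F'\setminus\{z\}}$ agree outside $D$.
So $C$ is a component of one if and only if it is a component of the other, and the complex is acyclic.
\end{proof}

\begin{cor}\label{cor:lower}
Suppose that $\ds\cov S=\ds S\sqcup\cov S$, and that $C=(S\cup\cov S)\setminus\min S$ is connected.
Then $\pdim L_S=|\min S|+|\cov S|$.
\end{cor}

\begin{proof}
The first hypothesis gives $S_E=C$ and $S\subseteq\ds\cov S\subseteq\ds C$.
So $C$ is a spread and $F_0=E$.
By Proposition~\ref{prop:ext}, we get $\Ext^{|E|}_\Gamma(L_S,L_C)\neq0$, and Proposition~\ref{prop:koszul} gives the opposite bound.
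\end{proof}

\section{Covers and cocovers in a grid}\label{sec:sperner}

In this section we prove Theorem~\ref{thm:sperner}.
We use the notation of Section~\ref{sec:grids}, with $N\geq2$ and $r=\lfloor N/2\rfloor$.
The theorem reduces to a statement about two consecutive levels.

\begin{defn}
Subsets $X\subseteq\cg_s$ and $Y\subseteq\cg_{s+1}$ are \emph{separated} if every element of $X$ has an upper neighbor outside $Y$, and every element of $Y$ has a lower neighbor outside $X$.
\end{defn}

\begin{prop}\label{prop:two-levels}
If $X\subseteq\cg_r$ and $Y\subseteq\cg_{r+1}$ are separated, then
\[
  \delta^-(X)+\delta^+(Y)\leq W_{r+1}-W_{r+2}.
\]
\end{prop}

We first prove this for $N$ odd, and then deduce the even case.

\subsection{Ladders}
Assume that $N=2r+1$.
A \emph{matching} is a bijection $f:\cg_r\to\cg_{r+1}$ of the form $f(a)=a+e_{j(a)}$.

\begin{defn}
A \emph{ladder} for $f$ in direction $j$ is a sequence $a^0,\dots,a^{m-1}$ in $\cg_r$, with $m=m_j$, such that
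\[
  j(a^t)=j\ \text{ and }\ a^t_j=t\quad(0\leq t\leq m-1),
  \qquad
  a^{t+1}<f(a^t)\quad(0\leq t\leq m-2).
\]
We write $b^t=f(a^t)$.
\end{defn}

Thus a ladder gives a zigzag $a^0<b^0>a^1<\dots<b^{m-1}$ from the face $x_j=0$ to the face $x_j=m_j$.
The next result is proved in Appendix~\ref{sec:appendix}.

\begin{lem}\label{lem:ladders}
There exist a matching $f$ and a set $\cl$ of pairwise disjoint ladders for $f$ with the following property.
Every $a\in\cg_r$ with $a_{j(a)}=0$ is the first term of a ladder in $\cl$, and every $a\in\cg_r$ with $a_{j(a)}=m_{j(a)}-1$ is the last term of a ladder in $\cl$.
\end{lem}

Fix such $f$ and $\cl$.
In a sum over $\cl$, the symbols $m$, $a^t$, and $b^t$ refer to the ladder that indexes the summand.
We write $\one[\,\cdot\,]$ for the indicator of a condition.

\subsection{A weighted double count}

\begin{lem}\label{lem:count}
Let $N=2r+1$. We have
\begin{equation}\label{eq:total}
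  \sum_{\cl}(m+1)=(r+2)(W_r-W_{r-1}).
\end{equation}
If $X\subseteq\cg_r$ and $Y\subseteq\cg_{r+1}$ are separated, and $c$ is the number of $a\in X$ with $f(a)\in Y$, then
\begin{align}
  (r+2)\,\delta^-(X)+c&\leq\sum_{\cl}\Big((m+1)\,\one[a^0\in X]-\sum_{t=0}^{m-2}(m-t)\,\one[a^t\in X,\ a^{t+1}\notin X]\Big),\label{eq:X}\\
  (r+2)\,\delta^+(Y)+c&\leq\sum_{\cl}\Big((m+1)\,\one[b^{m-1}\in Y]-\sum_{t=0}^{m-2}(t+2)\,\one[b^{t+1}\in Y,\ b^{t}\notin Y]\Big).\label{eq:Y}
\end{align}
\end{lem}

\begin{proof}
Consider the pairs $(a,i)$ with $a\in\cg_r$ and $a_i\geq1$.
To such a pair we assign the \emph{weight} $m_i-a_i+1\geq1$, the \emph{bottom} $a-e_i\in\cg_{r-1}$, and the \emph{top} $f(a)-e_i\in\cg_r$.
The bottom is a lower neighbor of the top.

The pairs with a given bottom $x$ are the $(x+e_i,i)$ with $x_i<m_i$.
Their total weight is $\sum_i(m_i-x_i)=N-(r-1)=r+2$.

Now fix a top $y$, and let $j=j(y)$.
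A pair $(a,i)$ with top $y$ must have $y_i<m_i$ and $a=f^{-1}(y+e_i)$.
If $i\neq j$, then this element $a$ differs from $y$, so $j(a)\neq i$ and $a_i=y_i+1$; we obtain a pair of weight $m_i-y_i$.
If $i=j$, then $a=y$; we obtain a pair of weight $m_j-y_j+1$ if $y_j\geq1$, and no pair if $y_j=0$.
Since $\sum_i(m_i-y_i)=r+1$, the pairs with top $y$ have total weight
\[
  r+2-(m_j+1)\,\one[y_j=0].
\]
The elements $y$ with $y_{j(y)}=0$ are exactly the first terms of the ladders in $\cl$.
Summing the weights of all pairs, first by bottoms and then by tops, gives \eqref{eq:total}.

A pair with top in $X$ has bottom in $\Delta X$.
Summing the weights of the pairs with bottom in $\Delta X$ therefore gives
\[
  (r+2)\,|\Delta X|=(r+2)\,|X|-\sum_{\cl}(m+1)\,\one[a^0\in X]+g,
\]
where $g$ is the total weight of the pairs with bottom in $\Delta X$ and top outside $X$.
We exhibit two kinds of such pairs.
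\begin{enumerate}
\item Let $a\in X$ with $f(a)\in Y$.
By separation, $f(a)$ has a lower neighbor $f(a)-e_i\notin X$.
Then $i\neq j(a)$, so $a_i\geq1$.
The pair $(a,i)$ contributes at least $1$ to $g$.
\item Let $a^t\in X$ and $a^{t+1}\notin X$ be consecutive terms of a ladder of $\cl$ in direction $j$.
The pair $(a^{t+1},j)$ has top $a^{t+1}\notin X$ and bottom $a^{t+1}-e_j<f(a^t)-e_j=a^t$.
It contributes $m-t$ to $g$.
\end{enumerate}
These pairs have pairwise distinct first entries, because the ladders are disjoint.
This proves \eqref{eq:X}.

Duality turns $f^{-1}$ into a matching, and it turns the sequences $b^{m-1},\dots,b^0$ into ladders for that matching which again have the property in Lemma~\ref{lem:ladders}.
Applied to these data and to the dual of $Y$, the inequality \eqref{eq:X} becomes \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two-levels}]
\emph{Case 1: $N=2r+1$.}
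Since the ladders are disjoint, we have $c\geq\sum_\cl\sum_t\one[a^t\in X,\ b^t\in Y]$.
Adding \eqref{eq:X} and \eqref{eq:Y} thus gives
\[
  (r+2)\big(\delta^-(X)+\delta^+(Y)\big)\leq\sum_{\cl}\Big((m+1)\big(\one[a^0\in X]+\one[b^{m-1}\in Y]\big)-\sigma\Big),
\]
where, for each ladder,
\begin{align*}
  \sigma={}&\sum_{t=0}^{m-2}(m-t)\,\one[a^t\in X,\ a^{t+1}\notin X]
   +\sum_{t=0}^{m-2}(t+2)\,\one[b^{t+1}\in Y,\ b^t\notin Y]\\
   &+2\sum_{t=0}^{m-1}\one[a^t\in X,\ b^t\in Y].
\end{align*}
We claim that each ladder contributes at most $m+1$.
This is clear unless $a^0\in X$ and $b^{m-1}\in Y$, and in that case we must show that $\sigma\geq m+1$.
Let $p$ be the largest index with $a^0,\dots,a^p\in X$, and let $q$ be the smallest index with $b^q,\dots,b^{m-1}\in Y$.
If $p<q$, then $p\leq m-2$ and $q\geq1$, and the first two sums give
\[
  \sigma\geq(m-p)+(q+1)\geq m+2 .
\]
Suppose that $p\geq q$.
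The first sum is at least $m-1-p$ and the second is at least $q$; this is trivially so in the extreme cases $p=m-1$ and $q=0$.
The indices $q\leq t\leq p$ all contribute to the third sum.
Hence
\[
  \sigma\geq(m-1-p)+q+2(p-q+1)\geq m+1 .
\]
This proves the claim.
By \eqref{eq:total}, we conclude that $\delta^-(X)+\delta^+(Y)\leq W_r-W_{r-1}=W_{r+1}-W_{r+2}$.

\medskip\noindent\emph{Case 2: $N=2r$.}
In the grid $\cg\times\{0,1\}$, which has rank $2r+1$, consider the subsets
\[
  \widetilde X=X\times\{0\},\qquad \widetilde Y=(Y\times\{0\})\cup(\cg_r\times\{1\})
\]
of levels $r$ and $r+1$.
They are separated: for elements with last coordinate $0$ this is the hypothesis, and every element of $\cg_r\times\{1\}$ has a lower neighbor with last coordinate $1$, because $r\geq1$.
We have $\Delta\widetilde X=\Delta X\times\{0\}$ and $\nabla\widetilde Y=(\nabla Y\times\{0\})\cup(\cg_{r+1}\times\{1\})$.
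Level $s$ of the larger grid has $W_s+W_{s-1}$ elements, so Case 1 gives
\[
  \delta^-(X)+\delta^+(Y)+(W_r-W_{r+1})\leq(W_{r+1}+W_r)-(W_{r+2}+W_{r+1}),
\]
which is the required inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sperner}}
Let $M$ be convex.
Consider the downset $I=\ds M\setminus M$ and the upset $U=\us M\setminus M$, and put $I_s=I\cap\cg_s$ and $U_s=U\cap\cg_s$.
Every element of $I$ has an upper neighbor in $\ds M$, which is disjoint from $U$.
Dually, every element of $U$ has a lower neighbor outside $I$.
So $I_s$ and $U_{s+1}$ are separated for every $s$.

The maximal elements of $I$ in level $s$ form the set $I_s\setminus\Delta I_{s+1}$, and $\Delta I_{s+1}\subseteq I_s$.
Together with the dual statement, this gives
\[
  |\cocov M|=\sum_s\delta^-(I_s),\qquad |\cov M|=\sum_s\delta^+(U_s).
\]
We bound the terms away from the middle by \eqref{eq:def-bound} and its dual; the resulting sums telescope.

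If $N=2r+1$, we obtain
\[
  |\cocov M|+|\cov M|\leq W_{r-1}+W_{r+2}+\big(\delta^-(I_r)+\delta^+(U_{r+1})\big).
\]
By Proposition~\ref{prop:two-levels}, this is at most $W_{r-1}+W_{r+1}$.

If $N=2r$, we obtain
\begin{align*}
  |\cocov M|+|\cov M|\leq W_{r-2}+W_{r+2}&+\big(\delta^-(I_r)+\delta^+(U_{r+1})\big)\\
  &+\big(\delta^-(I_{r-1})+\delta^+(U_r)\big).
\end{align*}
The first bracket is at most $W_{r+1}-W_{r+2}$ by Proposition~\ref{prop:two-levels}, and the second is at most $W_{r-1}-W_{r-2}$ by its dual.
Again the total is at most $W_{r-1}+W_{r+1}$.

Finally, $M=\cg_r$ has $\cocov M=\cg_{r-1}$ and $\cov M=\cg_{r+1}$.\qed

\section{Exact values and stabilization}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:grid}}
Since $n\geq2$, we have $1\leq r\leq N-1$, so $W_{r-1}+W_{r+1}\geq2$.
By \eqref{eq:auslander}, it is enough to prove that $\gldim\Gamma=W_{r-1}+W_{r+1}$.

\medskip\noindent\emph{Lower bound.}
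We first note that the union of two consecutive non-empty levels is connected.
Indeed, if $x\neq y$ lie in the same level, choose $i$ and $j$ with $x_i>y_i$ and $x_j<y_j$.
Then $x-e_i+e_j$ is closer to $y$ than $x$ is, and it shares both a lower and an upper neighbor with $x$.

So $S=\cg_{r-1}\cup\cg_r$ is a spread, with $\min S=\cg_{r-1}$ and $\cov S=\cg_{r+1}$.
It satisfies the hypotheses of Corollary~\ref{cor:lower}, with $C=\cg_r\cup\cg_{r+1}$.
Hence $\pdim L_S=W_{r-1}+W_{r+1}$.

\medskip\noindent\emph{Upper bound.}
Suppose that $\Ext^d_\Gamma(L_S,L_C)\neq0$.
By Proposition~\ref{prop:ext}, we have $d=|A|+|B|$ for antichains $A\subseteq\min S\cap\ds C$ and $B\subseteq\cov S\cap C$ such that $C$ is a component of $V_B\setminus A$.

Assume first that $S$ and $C$ both have at least two elements, and consider the convex set
\[
  M=\cg\setminus(\ds A\cup\us B).
\]
Each $a\in A$ is minimal in the connected set $S$, so $a<s$ for some $s\in S$.
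We have $s\notin\ds A$ because $A$ is an antichain, and $s\notin\us B$ because $\us B\subseteq\us S\setminus S$.
Thus $s\in M$.
Similarly, each $b\in B$ is maximal in the connected set $C$ by \eqref{eq:VB}, so $c<b$ for some $c\in C$.
We have $c\notin\us B$ because $B$ is an antichain, and $c\notin\ds A$ because $c\in V_B\setminus A$ and $A\subseteq\min V_B$.
Thus $c\in M$.
Since $\ds M$ is disjoint from $\us B$ and $\us M$ is disjoint from $\ds A$, it follows that $\ds M\setminus M=\ds A$ and $\us M\setminus M=\us B$.
So $A=\cocov M$ and $B=\cov M$, and Theorem~\ref{thm:sperner} gives $d\leq W_{r-1}+W_{r+1}$.

If $S=\{s\}$, then $|A|\leq1$ and $B$ consists of upper neighbors of $s$.
If $C=\{c\}$, then $|B|\leq1$ and $A$ consists of lower neighbors of $c$, since an element strictly between $a\in A$ and $c$ would lie in $V_B\setminus A$, and hence in $C$.
In both cases $d\leq n+1$.
If $N\geq3$, then $1\leq r+1\leq N-1$, so unimodality gives $W_{r-1}+W_{r+1}\geq1+W_1=n+1$, and we are done.

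If $N=2$, then $\cg=[2]\times[2]$, and we must exclude $d=3$.
For $S=\{s\}$, this would force $A=S=\cg_0$ and $B=\cg_1$; then $V_B\setminus A=\cg_1$ is disconnected, contradicting $B\subseteq C$.
For $C=\{c\}$, it would force $B=\cg_2$ and $A=\cg_1$; then $S=\cg_1$, which is not a spread.\qed

\subsection{Proof of Theorem~\ref{thm:stab} and consequences}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
An antichain of $[k]\times\cq$ meets each fiber $[k]\times\{x\}$ at most once.
The antichains with $|\cq|$ elements are the graphs $\{(\alpha(x),x):x\in\cq\}$ of the functions $\alpha:\cq\to[k]$ that are strictly decreasing, meaning that $x<y$ implies $\alpha(x)>\alpha(y)$.
Since $\min S$ and $\cov S$ are antichains, Proposition~\ref{prop:koszul} gives $\gldim\Gamma\leq2|\cq|$, and the inequality follows from \eqref{eq:auslander}.
If $|\cq|=1$, then $k_\cq=1$ and there is nothing more to prove.
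Let $|\cq|\geq2$.
We must show that some spread $S$ has $\pdim L_S=2|\cq|$ if and only if $\cq^{(k)}$ is connected.

Suppose that $\pdim L_S=2|\cq|$.
By Proposition~\ref{prop:koszul}, the sets $\min S$ and $\cov S$ are the graphs of strictly decreasing functions $\alpha,\beta:\cq\to[k]$.
Following longest chains, we get $\alpha(x)\geq\hu(x)-1$ and $\beta(x)\leq k-\hd(x)$.
Every $(t,x)\in S$ satisfies $\alpha(x)\leq t<\beta(x)$.
So, if $(t,x)\leq(t',y)$ are elements of $S$ with $x\neq y$, then
\[
  \hu(x)-1\leq t\leq t'\leq k-\hd(y)-1,
\]
and $x$ and $y$ are adjacent in $\cq^{(k)}$.
Since $S$ is connected and meets every fiber, the graph $\cq^{(k)}$ is connected.

Conversely, suppose that $\cq^{(k)}$ is connected.
Every $x\in\cq$ lies on an edge, and therefore
\begin{equation}\label{eq:vertex}
  \hu(x)+\hd(x)\leq k-1 .
\end{equation}
So $\alpha=\hu-1$ and $\beta=k-\hd$ are strictly decreasing functions $\cq\to[k]$, with $\alpha<\beta$.
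Let
\[
  S=\{(t,x):\alpha(x)\leq t<\beta(x)\}.
\]
This is the intersection of an upset and a downset, and it meets every fiber in a non-empty chain.
For each edge $x<y$ of $\cq^{(k)}$, it contains the comparable elements $(\alpha(x),x)\leq(\beta(y)-1,y)$.
Thus $S$ is a spread.
The sets $\min S$ and $\cov S$ are the graphs of $\alpha$ and $\beta$, and
\[
  \ds S=\{(t,x):t<\beta(x)\},\qquad \ds\cov S=\{(t,x):t\leq\beta(x)\}.
\]
Finally, $(S\cup\cov S)\setminus\min S=\{(t,x):\alpha(x)<t\leq\beta(x)\}$ is a translate of $S$, so it is connected.
Corollary~\ref{cor:lower} gives $\pdim L_S=2|\cq|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
The graph $\cq^{(2h)}$ is the whole comparability graph, so $k_\cq\leq2h$.
An element $x$ of a longest chain has $\hu(x)+\hd(x)=h+1$, so \eqref{eq:vertex} gives $k_\cq\geq h+2$.
If all maximal chains have $h$ elements, then $\hu(x)+\hd(y)=h+2$ whenever $y$ is an upper neighbor of $x$, and so $k_\cq=h+2$.
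A grid of rank $N$ has this property, with $h=N+1$.
To attain the upper bound, take two disjoint chains $x_1<\dots<x_h$ and $y_1<\dots<y_h$, and add the relation $x_1<y_h$.
This is the only relation between the two chains, and $\hu(x_1)+\hd(y_h)=2h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Let $T\subseteq\ct$ be finite and non-empty.
For $t\geq\min T$, let $\lfloor t\rfloor$ be the largest element of $T$ that is at most $t$.
The left Kan extension $\Lan_T:\rep(T\times\cq)\to\rep(\ct\times\cq)$, which is left adjoint to restriction, is given by
\[
  (\Lan_TM)(t,x)=\begin{cases}M(\lfloor t\rfloor,x)&\text{if }t\geq\min T,\\0&\text{otherwise.}\end{cases}
\]
It is exact and fully faithful, and it preserves representable functors and spread representations.
Each finitely presented representation lies in the essential image of $\Lan_T$ as soon as $T\times\cq$ contains the grades of the generators and relations in a presentation.
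In particular, $\rep(\ct\times\cq)$ is closed under kernels.

We claim that $\Lan_T$ preserves spread-approximations.
Let $X$ be a finitely presented spread representation of $\ct\times\cq$.
Then $X\cong\Lan_{T'}\K_V$ for some finite $T'\supseteq T$ and some convex $V\subseteq T'\times\cq$.
Let $T''=\{t'\in T':t'\geq\min T\}$, and let $V'\subseteq T''\times\cq$ be the convex set obtained from $V$ by deleting every element that is greater than or equal to an element of $V\setminus(T''\times\cq)$.
For $M\in\rep(T\times\cq)$, the representation $\Lan_TM$ vanishes on $(T'\setminus T'')\times\cq$, so every morphism from $\K_V$ to its restriction factors through the quotient $\K_{V'}$.
The map $\lfloor-\rfloor:T''\to T$ has a right adjoint $\theta$, which sends $t$ to the largest $t'\in T''$ with $\lfloor t'\rfloor=t$.
Hence, naturally in $M$,
\[
  \Hom(X,\Lan_TM)\cong\Hom\big(\K_{V'},\,M\circ(\lfloor-\rfloor\times\mathrm{id})\big)\cong\Hom\big(\K_{V'}\circ(\theta\times\mathrm{id}),\,M\big).
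\]
The representation $\K_{V'}\circ(\theta\times\mathrm{id})$ is the indicator of a convex set, so it is spread-decomposable.
Thus a spread-approximation $C\to M$ induces a surjection $\Hom(X,\Lan_TC)\to\Hom(X,\Lan_TM)$, which proves the claim.

Being exact, $\Lan_T$ therefore preserves spread-resolutions.
So every object of $\rep(\ct\times\cq)$ has a spread-resolution of length at most $n_\cq$.

Restriction to $T\times\cq$ is exact and preserves spread-decomposable representations, and its left adjoint also preserves them.
So restriction preserves spread-resolutions as well.
As it sends $\Lan_TM$ to $M$, we get $\sgl{\ct\times\cq}\geq\sgl{T\times\cq}$.
The right-hand side equals $n_\cq$ when $T$ is large enough.
\end{proof}

\appendix

\section{Technical results about symmetric chains}\label{sec:appendix}

We recall the bracketing construction of \cite{GK76} in terms of lattice paths, and we use it to prove Lemma~\ref{lem:ladders}.

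Let $\cg=\prod_{i=1}^n\{0,\dots,m_i\}$, where we now allow $n=0$.
To $x\in\cg$ we associate a path that starts at height $0$ and consists of $n$ blocks.
The $i$th block has $x_i$ up-steps followed by $m_i-x_i$ down-steps.
If $x\in\cg_s$, the path ends at height $2s-N$.
Let $\varepsilon(x)\geq0$ be the maximum height of the path, and let $\varphi(x)\geq0$ be the maximum height minus the final height.
Thus $2s-N=\varepsilon(x)-\varphi(x)$.

Suppose that $\varphi(x)>0$.
The step that follows the last maximum of the path is then a down-step.
It is the first down-step of its block, as otherwise the preceding point would be higher.
Let $j(x)$ be the index of this block, and let $f(x)=x+e_{j(x)}$, so that $f$ turns this step into an up-step.

\begin{lem}\label{lem:strings}
The grid $\cg$ is partitioned into symmetric chains $x^0<\dots<x^\ell$ such that $x^{p+1}=f(x^p)$, $\varepsilon(x^p)=p$, and $\varphi(x^p)=\ell-p$.
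\end{lem}

\begin{proof}
Applying $f$ to $x$ raises every point after the last maximum by $2$.
These points had height at most $\varepsilon(x)-1$, with equality for the first of them.
So $\varepsilon(f(x))=\varepsilon(x)+1$ and $\varphi(f(x))=\varphi(x)-1$, and the modified step ends at the first maximum of the new path.
Conversely, if $\varepsilon(y)>0$, then the step that ends at the first maximum of the path of $y$ is the last up-step of its block.
Turning it into a down-step gives the unique $x$ with $f(x)=y$.
Hence $f$ is a bijection from $\{\varphi>0\}$ to $\{\varepsilon>0\}$, and iterating it gives chains as in the statement.
They are symmetric because $x^p$ lies in level $(N-\ell)/2+p$.
\end{proof}

We call these chains \emph{strings}, and we call $\ell$ the \emph{length} of the string.
Note that $\ell\equiv N\pmod 2$.

\begin{proof}[Proof of Lemma~\ref{lem:ladders}]
Since $N=2r+1$, every string meets both $\cg_r$ and $\cg_{r+1}$, so $f$ restricts to a matching.

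Fix $j$, and let $m=m_j$.
Write $a\in\cg_r$ as $(u,t,v)$, with $t=a_j$, and with $u$ and $v$ in the grids formed by the factors before and after the $j$th.
Measure heights from the start of block $j$.
The part of the path given by $u$ has maximum $\varphi(u)$, block $j$ has maximum $t$, and the part given by $v$ has maximum $2t-m+\varepsilon(v)$.
Therefore
\begin{equation}\label{eq:direction}
  j(a)=j\quad\Longleftrightarrow\quad\varphi(u)\leq t\ \text{ and }\ \varepsilon(v)\leq m-1-t .
\end{equation}

Now let $u$ range over one string, of length $\ell_1$, and let $v$ range over one string, of length $\ell_2$.
They are parametrized by $q=\varphi(u)\in\{0,\dots,\ell_1\}$ and $p=\varepsilon(v)\in\{0,\dots,\ell_2\}$.
Put
\[
  p_0=\frac{m-1+\ell_2-\ell_1}{2},\qquad q_0=\frac{m-1+\ell_1-\ell_2}{2}.
\]
These are integers, because $\ell_1+\ell_2+m\equiv N$ is odd, and they satisfy
\[
  p_0+q_0=m-1,\qquad \ell_2-p_0=\ell_1-q_0 .
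\]
The condition $a\in\cg_r$ reads $(\ell_1-2q)+(2t-m)+(2p-\ell_2)=-1$, that is,
\[
  t=(p_0-p)+q,\quad\text{or equivalently}\quad m-1-t=(q_0-q)+p .
\]
The right-hand side of \eqref{eq:direction} then says that $p\leq p_0$ and $q\leq q_0$, and these inequalities imply $0\leq t\leq m-1$.
So the elements $a\in\cg_r$ with $j(a)=j$ that come from our two strings correspond to the integer points of the possibly empty rectangle
\[
  0\leq p\leq\min\{p_0,\ell_2\},\qquad 0\leq q\leq\min\{q_0,\ell_1\}.
\]
In this rectangle, $t=0$ can only occur at $(p,q)=(p_0,0)$, and $t=m-1$ can only occur at $(p,q)=(0,q_0)$.

If the rectangle contains either of these two points, then $0\leq p_0\leq\ell_2$ and $0\leq q_0\leq\ell_1$, because $\ell_2-p_0=\ell_1-q_0$.
It then contains the whole sequence
\[
  (p_0,0),\ (p_0-1,0),\ \dots,\ (0,0),\ (0,1),\ \dots,\ (0,q_0).
\]
Each step of this sequence increases $t$ by one, and replaces either $v$ or $u$ by its predecessor in its string.
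The corresponding elements $a^0,\dots,a^{m-1}$ of $\cg_r$ thus satisfy $a^t_j=t$ and $a^{t+1}<a^t+e_j=f(a^t)$, so they form a ladder in direction $j$.

Let $\cl$ consist of these ladders, for all $j$ and all pairs of strings for which they exist.
They are pairwise disjoint, since an element $a$ determines $j(a)$ and the two strings.
By construction, they contain every $a\in\cg_r$ with $a_{j(a)}=0$ as a first term, and every $a\in\cg_r$ with $a_{j(a)}=m_{j(a)}-1$ as a last term.
\end{proof}

\end{document}
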